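\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title{Sharp convergence to harmonic maps for the Landau-Lifshitz flows on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
We study the Landau-Lifshitz flow $u_t=(\alpha-\beta J)\tau(u)$, $\alpha>0$, from $\HH^n$ to a K\"ahler Cartan-Hadamard manifold of bounded geometry. We assume $(n-2)|\beta|<2\sqrt{n-1}\,\alpha$, which is no restriction when $n=2$. Then every Lipschitz map generates a unique global solution, smooth for $t>0$. If the distance from the initial map to a harmonic map $Q$ lies in $L^p$, with $p$ below an explicit exponent $p_*(\alpha,\beta)$, the solution converges to $Q$ uniformly, at an explicit exponential rate. No smallness is needed, and $Q$ may have infinite energy and unbounded image. The exponent $p_*$ and the exponential rate are both optimal, already for maps from $\HH^2$ to $\HH^2$.

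\section{Introduction}
For maps from a Riemannian manifold $(M,h)$ to a K\"ahler manifold $(N,J,g)$, the Landau-Lifshitz flow (LL) is the Cauchy problem
\begin{equation}\label{LL}
\begin{cases}
u_t=\alpha\tau(u)-\beta J(u)\tau(u),\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $\tau(u)=\operatorname{tr}_h\nabla du$ is the tension field. It interpolates between the harmonic map heat flow ($\beta=0$) and the Schr\"odinger flow ($\alpha=0$). We always take $\alpha>0$ and $\beta\in\mathbb R$. Unless stated otherwise, $M=\HH^n$ is the hyperbolic space of curvature $-1$, $n\ge2$, and $N$ satisfies the following condition.
\begin{itemize}
\item[(H)] $N$ is complete and simply connected, its sectional curvature is nonpositive, and $\nabla^l\mathbf R$ is bounded for each $l\ge0$, where $\mathbf R$ is the curvature tensor.
\end{itemize}
Examples are $\mathbb C^m$, $\HH^2$ and all Hermitian symmetric spaces of noncompact type.

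The heat flow into nonpositively curved targets is well understood through the maximum principle. See Eells and Sampson \cite{ES} and Hartman \cite{Ha} for closed domains, Li and Tam \cite{LT} for complete domains, and Slegers \cite{Sl} for exponential rates on compact domains. The maximum principle is lost when $\beta\ne0$. For the target $\mathbb S^2$, weak solutions were constructed by Alouges and Soyeur \cite{AS} and Guo and Hong \cite{GH}. In the energy supercritical dimensions $n\ge3$, global smooth solutions were obtained for small data by Melcher \cite{Me} and Lin, Lai and Wang \cite{LLW}. Finite energy flows from $\mathbb R^2$ to compact K\"ahler manifolds were studied by Li and Zhao \cite{LZ1}.

The work closest to ours is that of Li and Zhao \cite{LZ2}, where $M=N=\HH^2$. They consider a harmonic map $Q$ with bounded image and $\nabla^kQ\in L^2$ for $k=1,2,3$, and data with $u_0-Q\in H^3$. Using the caloric gauge, they prove that the solution is global and converges uniformly to a harmonic map, with no rate. Later, Lawrie, L\"uhrmann, Oh and Shahshahani \cite{LLOS} and Li \cite{Li} proved that certain finite energy harmonic maps on $\HH^2$ are asymptotically stable under the Schr\"odinger flow. These later results concern small perturbations and $\alpha=0$, a case we do not treat.

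Here we determine, up to one endpoint, which $L^p$ perturbations of a harmonic map are always dissipated by (\ref{LL}), and how fast. There are two difficulties.

The first is regularity, since the energy is supercritical for $n\ge3$. We observe that, for a K\"ahler target, the curvature term carrying the factor $\beta$ drops out of the Bochner formula. Thus $|du|$ obeys the same local $L^s$ inequalities as a solution of the linear equation $v_t=(\alpha-i\beta)\Delta v$. If they hold for some $s>n$, singularities are excluded. The range of $s$ for the linear equation is classical, see Cialdea and Maz'ya \cite{CM}. It was used in a similar way for the complex Ginzburg-Landau equation by Doering, Gibbon and Levermore \cite{DGL}.

The second difficulty is that $d(u,Q)$ is not a subsolution of the heat equation, and that even the energy of $u$ relative to $Q$ may be infinite. We integrate a combination of $d(u,Q)^2$ and a relative energy density against an exponential weight. For the right combination, the decay of this functional reduces to completing two squares, and every contribution of the curvature of $N$ has a favorable sign. This gives the linear decay rate for data of any size. The convexity behind these signs goes back to Hartman \cite{Ha} and Schoen and Yau \cite{SY}.

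We now fix the class of data and solutions.
\begin{definition}
Let $q>n$ and $\|f\|_{q,ul}=\sup_{o\in\HH^n}\|f\|_{L^q(B_1(o))}$. We denote by $\W^q$ the set of continuous maps $u\in W^{1,q}_{loc}(\HH^n;N)$ with $\|du\|_{q,ul}<\infty$. A $\W^q$ solution is a continuous map $u:[0,\infty)\times\HH^n\to N$ which is smooth for $t>0$, solves (\ref{LL}), and satisfies $\sup_{0\le t\le T}\|du(t)\|_{q,ul}<\infty$ for every $T$.
\end{definition}
Every Lipschitz map lies in $\W^q$. Put $z=\alpha-i\beta$, $\sigma=\frac{n-1}2$ and
\begin{equation}\label{exp}
p_*=\frac{2|z|}{|z|-\alpha}\in(2,\infty],\qquad
\mu_p=\sigma^2\Big(\alpha-\frac{|z|^2}{\alpha}\Big(1-\frac2p\Big)^2\Big).
\end{equation}
For $2\le p<\infty$, the conditions $p<p_*$, $\mu_p>0$ and $(p-2)|\beta|<2\sqrt{p-1}\,\alpha$ are equivalent. Our main theorem reads as follows.

\begin{theorem}\label{main}
Let $N$ satisfy {\rm(H)} and suppose that $n<p_*$, that is,
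\begin{equation}\label{cond}
(n-2)|\beta|<2\sqrt{n-1}\,\alpha .
\end{equation}
Let $n<q<p_*$ and $u_0\in\W^q$. Then (\ref{LL}) has a unique $\W^q$ solution $u$.

If $Q:\HH^n\to N$ is any smooth harmonic map with $d(u_0,Q)\in L^p(\HH^n)$ for some $2\le p<p_*$, then for $t\ge2$
\begin{equation}\label{rate}
\sup_{\HH^n}\Big(d(u(t),Q)+|du(t)-\Pi\,dQ|\Big)\le C\,t^{\frac12-\frac1p}e^{-\mu_pt}\,\|d(u_0,Q)\|_{L^p}.
\end{equation}
Here $\Pi$ is parallel transport along the geodesic from $Q(x)$ to $u(t,x)$. The constant $C$ depends only on $n,N,\alpha,\beta,p,q$ and an upper bound for $\|du_0\|_{q,ul}+\|d(u_0,Q)\|_{L^p}$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $N=\HH^2$ and let $Q$ be a constant map.

{\rm(a)} If $\beta\ne0$, then (\ref{LL}) has smooth, Lipschitz, time-periodic solutions which are not stationary and satisfy $d(u_0,Q)\in L^p$ for all $p>p_*$. For each such $p$, the quantity $\|du_0\|_{L^\infty}+\|d(u_0,Q)\|_{L^p}$ can be made arbitrarily small.

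{\rm(b)} Assume (\ref{cond}) and $2\le p<p_*$. Then (\ref{rate}) is false if $\mu_p$ is replaced by any larger number.
\end{theorem}

\noindent{\bf Remark 1.1}
For $n=2$, condition (\ref{cond}) holds for all $\alpha>0$ and $\beta\in\mathbb R$. The data of \cite{LZ2} are Lipschitz and have $d(u_0,Q)\in L^2$. So the case $n=p=2$, $N=\HH^2$ of Theorem \ref{main} contains the main theorem of \cite{LZ2} and adds the rate $e^{-\alpha t/4}$. Theorem \ref{main} also applies to the identity of $\HH^2$ and to the harmonic quasi-isometries of Markovic \cite{Ma}, which have infinite energy and unbounded image.

\medskip
\noindent{\bf Remark 1.2}
For $n=3$, (\ref{cond}) reads $|\beta|<2\sqrt2\,\alpha$. We know of no earlier global regularity theorem for (\ref{LL}) with arbitrary data and curved targets when $n\ge3$ and $\beta\ne0$. Our estimates are local, and they also extend the Eells-Sampson theorem to LL on closed manifolds, see Proposition \ref{closed}. For $\beta=0$, Theorem \ref{main} is essentially a classical consequence of the maximum principle. For $N=\mathbb C$, the numbers (\ref{exp}) can be read off from the $L^p$ spectrum of the Laplacian \cite{DST}.

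\medskip
\noindent{\bf Remark 1.3}
We do not decide the endpoint $p=p_*$, nor whether singularities can form when (\ref{cond}) fails. The power of $t$ in (\ref{rate}) is not claimed to be optimal.

\medskip
Section 2 collects facts on the distance function and on parabolic systems. The gradient estimate is proved in Section 3 and well-posedness in Section 4. Section 5 contains the decay of the relative energy and the proofs of both theorems. An ODE lemma is left to the Appendix.

\section{Preliminaries}
We write $u_i=du(e_i)$ for an orthonormal frame $\{e_i\}$ of $M$ and sum over repeated indices. Our sign convention is such that $\ip{\mathbf R(v,v')v'}{v}\le0$. Constants may always depend on $n,\alpha,\beta,p,q$, on $\dim N$ and on the bounds in (H). Set
$$a=\alpha/|z|^2,\qquad b=\beta/|z|^2 .$$
Then smooth solutions of (\ref{LL}) satisfy
\begin{equation}\label{energy}
\tau(u)=au_t+bJu_t,\qquad \partial_t\tfrac12|du|^2=\dv\ip{du}{u_t}-a|u_t|^2 .
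\end{equation}

\subsection{The distance function of the target}
The function $F(y,y')=\frac12d(y,y')^2$ is smooth on $N\times N$. Its gradient is $(P,-X)$, where
$$P=-\exp_y^{-1}y'\in T_yN,\qquad X=\exp_{y'}^{-1}y\in T_{y'}N.$$
Let $\Pi:T_{y'}N\to T_yN$ be parallel transport along the geodesic. It commutes with $J$, and $P=\Pi X$. Let $A$ and $A'$ be the Hessians of $F$ in $y$ and in $y'$, viewed as symmetric operators. Let $\Theta:T_yN\to T_{y'}N$ be the differential of $\exp_{y'}^{-1}$ at $y$. The covariant derivative of $X$ in the direction $(v,v')$ is then $\Theta v-A'v'$, and
\begin{equation}\label{hess}
\nabla^2F\big((v,v'),(v,v')\big)=\ip{Av}{v}-2\ip{\Theta v}{v'}+\ip{A'v'}{v'}.
\end{equation}

\begin{lemma}\label{comp}
We have $A\ge I$, $A'\ge I$, $\|\Theta\|\le1$, $\Theta P=X$ and
\begin{equation}\label{hess2}
0\le\nabla^2F\big((v,v'),(v,v')\big)-|v-\Pi v'|^2\le C\,d(y,y')^2(|v|^2+|v'|^2).
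\end{equation}
\end{lemma}
\begin{proof}
The first three assertions are the Hessian and Rauch comparison theorems. The fourth follows by differentiating $\exp^{-1}_{y'}$ along the geodesic $c:[0,1]\to N$ from $y'$ to $y$. By the second variation formula, (\ref{hess}) equals
$$\int_0^1\big(|Z'|^2-\ip{\mathbf R(Z,\dot c)\dot c}{Z}\big)ds,$$
where $Z$ is the Jacobi field with $Z(0)=v'$, $Z(1)=v$. This is at least $\int_0^1|Z'|^2\ge|v-\Pi v'|^2$. By the index lemma, the integral does not decrease if $Z$ is replaced by the field with the same end values which is affine in a parallel frame. This gives the upper bound.
\end{proof}

\subsection{Sobolev inequalities}
Morrey's inequality, applied to the scalar functions $d(u,y)$, gives
\begin{equation}\label{morrey}
d(u(x),u(x'))\le C\|du\|_{q,ul}\big(d(x,x')^{1-n/q}+d(x,x')\big),\qquad u\in\W^q.
\end{equation}
If the maps $u(t,\cdot)$ are $\vartheta$-H\"older with constant $L$ on $B_R(x)$, $R\le1$, then averaging the triangle inequality over $B_R(x)$ gives
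\begin{equation}\label{time}
d(u(t,x),u(t',x))\le2LR^\vartheta+CR^{-n/2}|t-t'|^{1/2}\|u_t\|_{L^2((t,t')\times B_R(x))}.
\end{equation}
Taking $R$ proportional to $|t-t'|^{1/(n+2\vartheta)}$, we get H\"older continuity in time. Finally, if $q>n$ and $\|f\|_{q,ul}\le L$, then for every $\varepsilon>0$
\begin{equation}\label{form}
\int f^2\psi^2\le\varepsilon\int|\nabla\psi|^2+C(\varepsilon,L)\int\psi^2,\qquad\psi\in H^1(\HH^n).
\end{equation}
On a unit ball this follows from H\"older's inequality and the compactness of $H^1\subset L^{2q/(q-2)}$. One then sums over a cover of bounded multiplicity.

\subsection{Interior estimates for parabolic systems}
Let $\Omega_R=(-R^2,0]\times\{x\in\mathbb R^n:|x|<R\}$. In local statements, $h$ is a metric on the unit ball such that $h$, $h^{-1}$ and each derivative of $h$ are bounded, and constants depend on these bounds. If $u$ solves (\ref{LL}) and $\lambda\le1$, then $u(t_0+\lambda^2t,x_0+\lambda x)$ solves (\ref{LL}) for the metric $h_{ij}(x_0+\lambda x)$, which obeys the same bounds. By (H), in normal coordinates on $N$, all of $g$, $g^{-1}$, $J$ and their derivatives are bounded on each ball $\{|y|\le R\}$, uniformly in the center of the coordinates.

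We use the classical interior $L^s$ and Schauder estimates, see \cite{So} and \cite[Chapter VII]{LSU}. H\"older spaces are parabolic, and $0<\vartheta<1$.
\begin{lemma}\label{linear}
Let $v$ be a smooth vector valued solution in $\Omega_1$ of
$$v_t=\mathsf A\,\Delta_hv+\mathsf B^i\partial_iv+\mathsf Cv+\mathsf f,$$
where the matrix $\mathsf A$ satisfies $\mathsf A\eta\cdot\eta\ge\frac\alpha2|\eta|^2$. If $\mathsf A\in C^\vartheta$ and $\mathsf B^i,\mathsf C\in L^\infty$, then
$$\|v\|_{W^{2,1}_s(\Omega_{1/2})}\le C\big(\|v\|_{L^2(\Omega_1)}+\|\mathsf f\|_{L^s(\Omega_1)}\big),\qquad2\le s<\infty.$$
If $\mathsf A,\mathsf B^i,\mathsf C\in C^{l+\vartheta}$, then
$\|v\|_{C^{l+2+\vartheta}(\Omega_{1/2})}\le C(\|v\|_{L^2(\Omega_1)}+\|\mathsf f\|_{C^{l+\vartheta}(\Omega_1)})$.
The constants depend on the coefficients only through the indicated norms.
\end{lemma}

\begin{lemma}\label{higher}
Let $u$ be a smooth solution of (\ref{LL}) in $\Omega_1$ with $|du|\le L$. Then $|\nabla^ldu|\le C(l,L)$ in $\Omega_{1/2}$ for all $l$.
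\end{lemma}
\begin{proof}
Testing the second identity in (\ref{energy}) with the square of a cutoff bounds $u_t$ in $L^2(\Omega_{7/8})$. By (\ref{time}), $u$ is H\"older continuous in $\Omega_{3/4}$, with a constant depending only on $L$. Fix $(t_0,x_0)\in\Omega_{1/2}$. In normal coordinates centered at $u(t_0,x_0)$,
\begin{equation}\label{coord}
u_t=\mathsf A\big(\Delta_hu+h^{ij}\overline\Gamma(u)(\partial_iu,\partial_ju)\big),\qquad\mathsf A=\alpha-\beta J(u),
\end{equation}
where $\overline\Gamma$ denotes the Christoffel symbols of $N$. The matrix $J(0)$ is skew. Hence $\mathsf A\eta\cdot\eta\ge\frac\alpha2|\eta|^2$ on $(t_0,x_0)+\Omega_R$ for some $R=R(L)>0$. The quadratic term is bounded there. So the first estimate of Lemma \ref{linear}, with $s>n+2$, bounds $\partial_xu$ in a H\"older space on a smaller cylinder. Repeated use of the second estimate bounds all derivatives at $(t_0,x_0)$.
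\end{proof}

\section{The gradient estimate}
We begin with the cancellation in the Bochner formula.
\begin{lemma}\label{bochner}
Let $u$ be a smooth solution of (\ref{LL}) on a manifold with ${\rm Ric}\ge-K$, $K\ge0$. Then
\begin{equation}\label{boch}
\partial_t\tfrac12|du|^2\le\dv G-\alpha|\nabla du|^2+\alpha K|du|^2,
\end{equation}
where $G_j=\alpha\ip{\nabla_jdu}{du}+\beta\ip{\nabla_jdu}{Jdu}$.
\end{lemma}
\begin{proof}
Since $\nabla J=0$, the Ricci identity gives
$$\nabla_tu_i=(\alpha-\beta J)\nabla_i\tau(u)=(\alpha-\beta J)\big(\nabla_j\nabla_ju_i+\mathbf R(u_i,u_j)u_j-{\rm Ric}_{ij}u_j\big).$$
Take the inner product with $u_i$. As $J$ is skew, the first term contributes $\dv G-\alpha|\nabla du|^2$, and ${\rm Ric}_{ij}\ip{Ju_j}{u_i}=0$. The operators $J$ and $\mathbf R(u_i,u_j)$ are skew and commute, so their product is symmetric. Therefore, for fixed $i,j$,
$$\ip{J\mathbf R(u_i,u_j)u_j}{u_i}=\ip{J\mathbf R(u_i,u_j)u_i}{u_j}=-\ip{J\mathbf R(u_j,u_i)u_i}{u_j}.$$
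This expression is thus antisymmetric in $(i,j)$, and its sum vanishes. The remaining terms are $\alpha\ip{\mathbf R(u_i,u_j)u_j}{u_i}\le0$ and $-\alpha{\rm Ric}_{ij}\ip{u_j}{u_i}\le\alpha K|du|^2$.
\end{proof}

\begin{lemma}\label{Ls}
In the setting of Lemma \ref{bochner}, let $f=(1+|du|^2)^{1/2}$ and $2\le s<p_*$. There are $c,C>0$, depending on $s$ and $K$, such that for every Lipschitz function $\zeta(t,x)$ with compact support in $x$,
\begin{equation}\label{cacc}
\frac d{dt}\int\zeta^2f^s+c\int\zeta^2f^{s-2}|\nabla du|^2\le C\int\big(\zeta^2+|\nabla\zeta|^2+|\zeta\zeta_t|\big)f^s.
\end{equation}
\end{lemma}
\begin{proof}
Set $\xi_j=f^{-1}\ip{\nabla_jdu}{du}$ and $\eta_j=f^{-1}\ip{\nabla_jdu}{Jdu}$. Then $\xi=\nabla f$ and $G=f(\alpha\xi+\beta\eta)$. The tensors $du/f$ and $Jdu/f$ are orthogonal and have length at most one, so $|\xi|^2+|\eta|^2\le|\nabla du|^2$. Multiplying (\ref{boch}) by $f^{s-2}$, we obtain
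$$\tfrac1s\partial_tf^s\le\dv(f^{s-2}G)-f^{s-2}\mathcal D+\alpha Kf^s,$$
where
$$\mathcal D=\alpha\big(|\nabla du|^2-|\xi|^2-|\eta|^2\big)+\big[\alpha(s-1)|\xi|^2+\beta(s-2)\,\xi\cdot\eta+\alpha|\eta|^2\big].$$
The form in brackets is positive definite, because $s<p_*$ means $\beta^2(s-2)^2<4\alpha^2(s-1)$. Hence $\mathcal D\ge c|\nabla du|^2$. Now multiply by $\zeta^2$, integrate by parts, and use $|G|\le|z|f|\nabla du|$ and Young's inequality.
\end{proof}

Under (\ref{cond}), the local energy controls all derivatives, with no smallness assumption.
\begin{proposition}\label{grad}
Assume (\ref{cond}). Let $u$ be a smooth solution of (\ref{LL}) in $\Omega_1$ with $\iint_{\Omega_1}|du|^2\le L$. Then $|\nabla^ldu|\le C(l,L)$ in $\Omega_{1/8}$ for all $l\ge0$.
\end{proposition}
\begin{proof}
{\bf Step 1. A finite Moser iteration.} Fix $q\in(n,p_*)$, and let $2\le s\le q$ and $\frac12\le R'<R\le1$. Take $\zeta=1$ on $\Omega_{R'}$, vanishing near the parabolic boundary of $\Omega_R$. Since $|\nabla f|\le|\nabla du|$, (\ref{cacc}) bounds $\psi=\zeta f^{s/2}$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$ in terms of $\|f\|_{L^s(\Omega_R)}$. By the parabolic Sobolev inequality
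$$\iint|\psi|^{2(1+2/n)}\le C\Big(\sup_t\int\psi^2\Big)^{2/n}\iint|\nabla\psi|^2,$$
$f$ is then bounded on $\Omega_{R'}$ both in $L^\infty_tL^s_x$ and in $L^{s(1+2/n)}_{t,x}$. Start from $s=2$ and replace $s$ by $\min\{s(1+2/n),q\}$ at each step. After finitely many steps,
\begin{equation}\label{Lq}
\sup_{-1/4<t\le0}\int_{|x|<1/2}|du(t)|^q\le C(L).
\end{equation}

{\bf Step 2. Rescaling.} We use the standard point selection argument. Let $\varrho=\frac12-\max\{|x|,|t|^{1/2}\}$. Let $\Lambda$ be the maximum of $\varrho|du|$ on $\overline{\Omega_{1/2}}$, attained at $(t_0,x_0)$, and put $\varrho_0=\varrho(t_0,x_0)$. Suppose $\Lambda>2$, and set
$$\lambda=|du(t_0,x_0)|^{-1}=\varrho_0/\Lambda<\varrho_0/2.$$
On $(t_0,x_0)+\Omega_\lambda$ we have $\varrho\ge\varrho_0/2$. So $v(t,x)=u(t_0+\lambda^2t,x_0+\lambda x)$ satisfies $|dv|\le2$ in $\Omega_1$ and $|dv(0,0)|=1$. By Lemma \ref{higher}, $|\nabla dv|\le C$ in $\Omega_{1/2}$. Together with (\ref{Lq}), this gives
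$$c\le\int_{|x|<1/2}|dv(0,x)|^q\le C(L)\lambda^{q-n}.$$
Since $q>n$, $\lambda$ is bounded below, and so $\Lambda\le C(L)$. Thus $|du|\le C(L)$ in $\Omega_{1/4}$, and Lemma \ref{higher} finishes the proof.
\end{proof}

\section{The global well-posedness}
Throughout this section we assume (\ref{cond}) and $n<q<p_*$. We first treat closed domains.

\begin{proposition}\label{closed}
Let $M$ be a closed manifold of dimension $n$. Let $N$ satisfy {\rm(H)}, or be a compact K\"ahler manifold of nonpositive sectional curvature. Then every smooth $u_0:M\to N$ generates a global smooth solution of (\ref{LL}). If $N$ is compact, $u(t_m)$ converges smoothly to a harmonic map for some sequence $t_m\to\infty$.
\end{proposition}
\begin{proof}
The principal symbol of (\ref{coord}) has eigenvalues $-(\alpha\pm i\beta)|\xi|^2$, so the system is parabolic in the sense of Petrovskii. Smooth data on a closed manifold therefore have a smooth solution on a maximal interval $[0,T)$, see \cite{DW} and \cite[Chapter 15]{Ta}. By (\ref{energy}), the energy is nonincreasing and $\int_0^T\|u_t\|_{L^2}^2dt<\infty$.

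Fix $t_1\in(0,T)$ and apply Proposition \ref{grad} on cylinders of a fixed small size. If $N$ is compact, apply it to local lifts of $u$ to the universal cover, which satisfies (H). We find that each $\nabla^ldu$, and hence $u_t$, is bounded on $[t_1,T)\times M$. If $T$ were finite, $u(t)$ would converge smoothly as $t\to T$, and the solution could be continued. So $T=\infty$. For compact $N$, choose $t_m\to\infty$ with $\|\tau(u(t_m))\|_{L^2}\to0$ and apply the Arzel\`a-Ascoli theorem.
\end{proof}

We return to $\HH^n$. For a point $o$, write $r=d(\cdot,o)$. The next lemma compares two solutions by parallel transport, as in McGahagan \cite{Mc} and Song and Wang \cite{SW}.

\begin{lemma}\label{stab}
Let $u,v$ be $\W^q$ solutions with $\|du(t)\|_{q,ul}+\|dv(t)\|_{q,ul}\le L$ on $[0,T]$. Put $\rho=d(u,v)$ and $D=du-\Pi\,dv$. Then for all $o\in\HH^n$ and $0\le\gamma\le\sigma$,
$$\sup_{0\le t\le T}\int e^{-2\gamma r}\rho(t)^2+\int_0^T\!\!\int e^{-2\gamma r}|D|^2\le C(L,T)\int e^{-2\gamma r}\rho(0)^2.$$
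\end{lemma}
\begin{proof}
The pair $U=(u,v)$ solves (\ref{LL}) with target $N\times N$, so
$$\partial_tF(U)=\nabla_i\ip{\nabla F}{(\alpha-\beta J)U_i}-\nabla^2F\big(U_i,(\alpha-\beta J)U_i\big).$$
We use $\Pi J=J\Pi$, $\ip{D_i}{JD_i}=0$ and the polarized form of (\ref{hess2}) to obtain
\begin{equation}\label{diff}
\partial_t\tfrac12\rho^2\le\nabla_i\ip{P}{(\alpha-\beta J)D_i}-\alpha|D|^2+C\rho^2(|du|^2+|dv|^2).
\end{equation}
Also $|P|=\rho$ and $\nabla_i\frac12\rho^2=\ip P{D_i}$, so $|\nabla\rho|\le|D|$ a.e.

Let $\zeta=e^{-\gamma r-n(r-R)_+}$, so that $|\nabla\zeta|\le2n\zeta$. By (\ref{morrey}) and the continuity of $\rho(t,o)$, $\rho$ grows at most linearly in $r$, uniformly on $[0,T]$. Hence $\zeta^2(1+\rho^2)(1+|dU|^2)$ is integrable, and we may integrate (\ref{diff}) against $\zeta^2$. Applying (\ref{form}) with $\psi=\zeta\rho$, we get
$$\frac d{dt}\int\zeta^2\rho^2+\alpha\int\zeta^2|D|^2\le C(L)\int\zeta^2\rho^2 .$$
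The function $\int\zeta^2\rho^2$ is continuous at $t=0$ by dominated convergence. Apply Gronwall's inequality and let $R\to\infty$.
\end{proof}

\begin{proposition}\label{global}
Every $u_0\in\W^q$ generates a unique $\W^q$ solution. If $\|du_0\|_{q,ul}\le L$ and $0<t_1<T$, then
\begin{equation}\label{finite}
\sup_{0\le t\le T}\|du(t)\|_{q,ul}\le C(L,T),\qquad\sup_{[t_1,T]\times\HH^n}|\nabla^ldu|\le C(l,L,t_1,T).
\end{equation}
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma \ref{stab}. For existence we approximate by periodic data.

{\bf Step 1. The data.} Fix $o$ and let $y_0=u_0(o)$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $m\ge1$ put
$$\tilde u^m_0=\exp_{y_0}\big(\chi(r/m)\exp_{y_0}^{-1}u_0\big).$$
Geodesic contractions of $N$ towards $y_0$ are $1$-Lipschitz. So by (\ref{morrey}),
$$|d\tilde u^m_0|\le|du_0|+m^{-1}|\chi'(r/m)|\,d(u_0,y_0)\le|du_0|+CL.$$
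Mollifying in the global chart $\exp_{y_0}^{-1}$, we get smooth maps $u^m_0$ which equal $y_0$ outside $B_{2m+1}(o)$, satisfy $\|du^m_0\|_{q,ul}\le CL+1$, and converge to $u_0$ locally uniformly.

Closed hyperbolic $n$-manifolds exist \cite{Bo}, and their fundamental groups are residually finite by Malcev's theorem. Passing to finite covers, we find closed manifolds $\Gamma_m\backslash\HH^n$ of injectivity radius greater than $2m+3$. We extend $u^m_0$ from $B_{2m+3}(o)$ to the translates of this ball $\Gamma_m$-periodically, and by $y_0$ elsewhere. The bound on $\|du^m_0\|_{q,ul}$ is unchanged. Proposition \ref{closed} gives global smooth periodic solutions $u^m$ on $\HH^n$.

{\bf Step 2. The limit.} Use (\ref{cacc}) with $s=q$ and $\zeta=e^{-n\,d(\cdot,o')}$, for an arbitrary point $o'$. This $\zeta$ is allowed because $\zeta^2$ is integrable and $u^m$ is smooth and periodic. Since $f\ge1$ and $|u^m_t|\le C|\nabla du^m|$, Gronwall's inequality gives
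$$\sup_{0\le t\le T}\|du^m(t)\|_{q,ul}+\sup_{o'}\int_0^T\!\!\int_{B_1(o')}|u^m_t|^2\le C(L,T).$$
By (\ref{morrey}) and (\ref{time}), the $u^m$ are equicontinuous on $[0,T]\times\HH^n$. By Proposition \ref{grad}, they satisfy the second bound in (\ref{finite}). So a subsequence converges, locally uniformly for $t\ge0$ and locally smoothly for $t>0$. The limit is the required solution.
\end{proof}

\section{Convergence to a harmonic map}
\subsection{Estimates of the relative energy}
We keep the assumptions of Section 4. Let $u$ be a $\W^q$ solution and let $Q$ be a harmonic map with $dQ$ bounded. The objects $P,X,A,A',\Theta$ of Section 2.1 are now evaluated at $(y,y')=(u,Q)$. Define
\begin{align*}
\rho&=d(u,Q),& Y_i&=u_i-\Theta^*Q_i,\\
\E&=\tfrac12|du|^2-\tfrac12|dQ|^2-\ip{Q_i}{\nabla_iX},& H&=\nabla^2F\big((u_i,Q_i),(u_i,Q_i)\big).
\end{align*}
We call $\E$ the relative energy density. For a flat target, $Y=d(u-Q)$ and $2\E=H=|Y|^2$.

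\begin{lemma}\label{point}
There is a function $V\ge0$ such that
\begin{equation}\label{EH}
2\E=|Y|^2+V,\qquad H\ge|Y|^2+\tfrac12V.
\end{equation}
Moreover, for $t>0$,
\begin{gather}
\partial_t\E=\dv\ip Y{u_t}-a|u_t|^2,\label{Et}\\
\partial_t\tfrac12\rho^2=\ip P{u_t},\quad\nabla_i\tfrac12\rho^2=\ip P{Y_i},\quad\Delta\tfrac12\rho^2=H+\ip P{au_t+bJu_t}.\label{rho}
\end{gather}
\end{lemma}
\begin{proof}
We have $\nabla_iX=\Theta u_i-A'Q_i$ and $|Y|^2=|du|^2-2\ip{\Theta u_i}{Q_i}+\ip{\Theta\Theta^*Q_i}{Q_i}$. With (\ref{hess}), this gives
\begin{align*}
V:=2\E-|Y|^2&=\ip{(2A'-I-\Theta\Theta^*)Q_i}{Q_i},\\
H-|Y|^2&=\ip{(A-I)u_i}{u_i}+\ip{(A'-\Theta\Theta^*)Q_i}{Q_i}.
\end{align*}
Since $A,A'\ge I\ge\Theta\Theta^*$ by Lemma \ref{comp}, (\ref{EH}) follows.

Next, $X$ is a section of the fixed bundle $Q^*TN$, and $\partial_tX=\Theta u_t$. As $\tau(Q)=0$,
$$\partial_t\ip{Q_i}{\nabla_iX}=\ip{Q_i}{\nabla_i(\Theta u_t)}=\nabla_i\ip{\Theta^*Q_i}{u_t}.$$
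Subtracting this from (\ref{energy}) gives (\ref{Et}). Finally, (\ref{rho}) is the chain rule for $F(u,Q)$, combined with $X=\Theta P$, $\tau(Q)=0$ and (\ref{energy}).
\end{proof}

\begin{proposition}\label{decay}
Let $o\in\HH^n$, $0\le\gamma\le\sigma$, $w=e^{-2\gamma r}$ and
$$\mu=\mu(\gamma)=\alpha\sigma^2-\gamma^2/a.$$
Then for $t\ge1$,
\begin{equation}\label{wdecay}
\int w\big(\rho(t)^2+|Y(t)|^2\big)\le Ce^{-2\mu t}\int w\rho(0)^2 .
\end{equation}
The constant depends on upper bounds for $\|du_0\|_{q,ul}$ and $\|dQ\|_{L^\infty}$, but not on $o$ or $\gamma$.
\end{proposition}
\begin{proof}
We may assume that $I_0=\int w\rho(0)^2$ is finite. Consider
$$\mathcal L(t)=\int w\big(\E+\gamma\sigma\rho^2\big).$$

{\bf Step 1. Integrability.} The map $Q$ is a stationary $\W^q$ solution. By (\ref{EH}), (\ref{hess2}) and (\ref{finite}),
$$\E\le H\le|du-\Pi\,dQ|^2+C(T)\rho^2\qquad\text{for }\tfrac12\le t\le T.$$
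So Lemma \ref{stab} gives
$$\sup_{t\le T}\int w\rho^2+\int_{1/2}^T\!\int wH\le C(T)I_0.$$
In particular, $\mathcal L(t_0)\le CI_0$ for some $t_0\in[\frac12,1]$. Let $0\le\chi\le1$ have compact support in $\HH^n$, with $|\nabla\chi|\le1$. Testing (\ref{Et}) with $w\chi^2$, we get for $t\ge t_0$
$$\int w\chi^2\E(t)+\frac a2\int_{t_0}^t\!\int w\chi^2|u_t|^2\le\int w\E(t_0)+C\int_{t_0}^t\!\int w|Y|^2 .$$
Let $\chi\uparrow1$. We find that $\mathcal L(t)$ is finite for all $t\ge t_0$, and that $w(|u_t|^2+H+\rho^2)$ is integrable on $[t_0,T]\times\HH^n$. This allows us to remove cutoffs in the integrations by parts below, and shows that $\mathcal L$ is locally absolutely continuous on $[t_0,\infty)$.

{\bf Step 2. Three integral relations.} Write $Y_r=Y(\nabla r)$. Since $\nabla w=-2\gamma w\nabla r$, Lemma \ref{point} gives, for a.e. $t\ge t_0$,
\begin{align}
\mathcal L'&=\int w\big(-a|u_t|^2+2\gamma\ip{Y_r}{u_t}+2\gamma\sigma\ip P{u_t}\big),\label{I1}\\
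0&=\int w\big(H+a\ip P{u_t}+b\ip P{Ju_t}-2\gamma\ip P{Y_r}\big).\label{I2}
\end{align}
Put $\delta=\sigma-\gamma\ge0$ and $W=Y_r+\delta P$. Since $\Delta r=2\sigma\coth r\ge2\sigma$, we have $\dv(\frac12w\rho^2\nabla r)\ge w\ip PW$. Hence, for all $t\ge t_0$,
\begin{equation}\label{I3}
\int w\ip PW\le0.
\end{equation}
By the Cauchy-Schwarz inequality, (\ref{I3}) implies $\delta^2\int w\rho^2\le\int w|Y|^2$. As $\delta^2+2\gamma\sigma\ge\sigma^2$, it follows that
\begin{equation}\label{coer}
2\mathcal L\ge\int w|Y|^2,\qquad2\mathcal L\ge\sigma^2\int w\rho^2 .
\end{equation}

{\bf Step 3. Completing the squares.} Set
$$k=2\alpha\sigma^2,\qquad\kappa=k-\mu=\alpha\sigma^2+\gamma^2/a>0.$$
Since $k\ge2\mu$, (\ref{EH}) gives
$$2\mu\E-kH\le-\kappa|Y|^2-(\tfrac k2-\mu)V\le-\kappa|Y_r|^2.$$
Add $2\mu\mathcal L$ to (\ref{I1}) and subtract $k$ times (\ref{I2}). We obtain $\mathcal L'+2\mu\mathcal L\le\int w\,\mathcal I$, where
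\begin{align*}
\mathcal I={}&-a|u_t|^2+2\gamma\ip{Y_r}{u_t}-\kappa|Y_r|^2-kb\ip P{Ju_t}\\
&+(2\gamma\sigma-ka)\ip P{u_t}+2k\gamma\ip P{Y_r}+2\mu\gamma\sigma|P|^2 .
\end{align*}
Put $S=u_t+\mu P$ and substitute $u_t=S-\mu P$, $Y_r=W-\delta P$. The coefficients of $\ip PS$, $\ip PW$ and $|P|^2$ are, in this order,
\begin{align*}
&2a\mu-2\gamma\delta+2\gamma\sigma-ka=2(a\mu+\gamma^2)-ka=0,\\
&-2\gamma\mu+2\kappa\delta+2k\gamma=2\kappa\sigma,\\
&-a\mu^2+2\gamma\delta\mu-\kappa\delta^2+ka\mu-2k\gamma\delta=\kappa(a\mu+\gamma^2-\sigma^2)=-\kappa\sigma^2\beta^2/|z|^2 .
\end{align*}
Using $a\kappa=\gamma^2+\sigma^2\alpha^2/|z|^2$ and $kb=2\sigma^2\alpha\beta/|z|^2$, we arrive at
\begin{align*}
\mathcal I&=2\kappa\sigma\ip PW-a|S|^2+2\gamma\ip WS-\kappa|W|^2-kb\ip P{JS}-\frac{\kappa\sigma^2\beta^2}{|z|^2}|P|^2\\
&=2\kappa\sigma\ip PW-\frac1\kappa|\kappa W-\gamma S|^2-\frac{\sigma^2}{\kappa|z|^2}|\alpha JS+\kappa\beta P|^2 .
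\end{align*}
By (\ref{I3}), $\mathcal L'+2\mu\mathcal L\le0$. Since $|\mu|$ is bounded for $\gamma\in[0,\sigma]$, we get
$$\mathcal L(t)\le e^{-2\mu(t-t_0)}\mathcal L(t_0)\le Ce^{-2\mu t}I_0.$$
Now (\ref{wdecay}) follows from (\ref{coer}).
\end{proof}

\subsection{The proof of Theorem \ref{main}}
Existence and uniqueness are given by Proposition \ref{global}. It remains to prove (\ref{rate}). Let $\rho_0=d(u_0,Q)$. Constants may now depend on an upper bound for $\|du_0\|_{q,ul}+\|\rho_0\|_{L^p}$.

{\bf Step 1. Bounds for $Q$.} Fix $o$ and let $y=u_0(o)$. By (\ref{morrey}) and $p\ge2$, we have $\int_{B_2(o)}d(Q,y)^2\le C$. Since $Q$ is harmonic, Lemma \ref{comp} gives $\Delta\frac12d(Q,y)^2\ge|dQ|^2$. Testing with a smooth cutoff, we get $\int_{B_1(o)}|dQ|^2\le C$. Proposition \ref{grad}, applied to the stationary solution $Q$, now gives $|\nabla^ldQ|\le C(l)$ on $\HH^n$. In particular, Proposition \ref{decay} applies.

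{\bf Step 2. The choice of weight.} Let $\theta=1-2/p\in[0,1)$, so that $\mu(\sigma\theta)=\mu_p$. For a given $t\ge1$, choose
$$\gamma=\sigma\theta+\sigma(1-\theta)/t\le\sigma.$$
Then $\mu(\gamma)t\ge\mu_pt-C$. The radial volume element is at most $Ce^{2\sigma r}dr$, so $\|w\|_{L^{1/\theta}}\le Ct^\theta$, where $1/\theta=\infty$ if $p=2$. By H\"older's inequality, $\int w\rho_0^2\le Ct^\theta\|\rho_0\|_{L^p}^2$ for every center $o$. Thus (\ref{wdecay}) yields
\begin{equation}\label{loc}
\sup_o\int_{B_1(o)}\big(\rho(t)^2+|Y(t)|^2\big)\le Ct^\theta e^{-2\mu_pt}\|\rho_0\|_{L^p}^2,\qquad t\ge1.
\end{equation}

{\bf Step 3. Pointwise decay.} Since $\mu_p>0$ and $|du|\le|Y|+|dQ|$, (\ref{loc}) and (\ref{finite}) bound the energy of $u(t)$ on unit balls, uniformly for $t\ge0$. By Proposition \ref{grad}, $|\nabla^ldu|\le C(l)$ on $[1,\infty)\times\HH^n$. Then $\rho(t)$ is uniformly Lipschitz, and (\ref{loc}) shows that $\rho\le C$ for $t\ge1$.

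Fix $t_1\ge2$ and $x_1\in\HH^n$, and use normal coordinates centered at $x_1$ and at $u(t_1,x_1)$. On a cylinder $(t_1,x_1)+\Omega_R$ of fixed small radius, the coordinates of $u$ and $Q$ and all their derivatives are bounded. The matrix $\mathsf A$ in (\ref{coord}) satisfies $\mathsf A\eta\cdot\eta\ge\frac\alpha2|\eta|^2$ there. The difference $v=u-Q$ satisfies $|v|\le\rho\le C|v|$ and
$$v_t=\mathsf A\Delta_hv+\mathsf Ah^{ij}\big(\overline\Gamma(u)(\partial_iu,\partial_ju)-\overline\Gamma(Q)(\partial_iQ,\partial_jQ)\big).$$
By the fundamental theorem of calculus, the last term equals $\mathsf B^i\partial_iv+\mathsf Cv$, where $\mathsf B^i,\mathsf C$ and their derivatives are bounded. Lemma \ref{linear} with $\mathsf f=0$, together with (\ref{loc}), gives
$$|\partial_x^lv(t_1,x_1)|\le C(l)\,t_1^{\theta/2}e^{-\mu_pt_1}\|\rho_0\|_{L^p},\qquad l\ge0.$$
Since $\rho+|du-\Pi\,dQ|\le C(|v|+|\partial_xv|)$, this proves (\ref{rate}). \qed

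\subsection{The proof of Theorem \ref{sharp}}
Realize $N$ as the unit disk with the metric $4(1-|y|^2)^{-2}|dy|^2$ and $J=i$, and let $Q=0$. Then (\ref{LL}) reads
\begin{equation}\label{disk}
u_t=z\Big(\Delta u+\frac{2\bar u}{1-|u|^2}h^{jk}\partial_ju\,\partial_ku\Big).
\end{equation}
For $0<\gamma<\sigma$ put $\nu=\gamma\bar z/\alpha$. Then $\operatorname{Re}\nu=\gamma$ and
\begin{equation}\label{eig}
z(\nu^2-\sigma^2)=\frac{\gamma^2|z|^2}{\alpha^2}\bar z-\sigma^2z,\qquad\operatorname{Re}\big(z(\nu^2-\sigma^2)\big)=-\mu(\gamma).
\end{equation}
The radial function $U$ of Lemma \ref{ode} belongs to $L^p$ whenever $\gamma<\sigma(1-2/p)$.

(a) Take $\gamma=\sigma\alpha/|z|=\sigma(1-2/p_*)$, which is less than $\sigma$ because $\beta\neq0$. By (\ref{eig}), $z(\nu^2-\sigma^2)=2i\beta\sigma^2$. Let $U$ be given by Lemma \ref{ode} with $\iota=1$. Then
$$u(t,x)=e^{2i\beta\sigma^2t}U(r)$$
solves (\ref{disk}). It is periodic, and it is not stationary since $U(0)=\varepsilon\ne0$. For every $p>p_*$ we have $\|du_0\|_{L^\infty}+\|d(u_0,0)\|_{L^p}\le C\varepsilon$.

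(b) Suppose that (\ref{rate}) holds with some $\mu'>\mu_p$ in place of $\mu_p$. After decreasing $\mu'$ slightly, we may drop the power of $t$. Let $\varphi\in L^p(\HH^n;\mathbb C)$ be bounded and Lipschitz. For small $\lambda>0$, let $u^\lambda$ be the solution with data $\lambda\varphi$.

The map $u^\lambda/\lambda$ solves (\ref{LL}) with data $\varphi$ and with target the disk of radius $1/\lambda$, carrying the metric $4(1-\lambda^2|y|^2)^{-2}|dy|^2$. These targets have curvature $-\lambda^2$, so the estimates in the proof of Proposition \ref{global} are uniform in $\lambda$. Along a sequence $\lambda\to0$, $u^\lambda/\lambda$ therefore converges to the unique $\W^q$ solution of $v_t=z\Delta v$, $v(0)=\varphi$. The data $\lambda\varphi$ are small, so the assumed estimate gives
\begin{equation}\label{toofast}
\|v(t)\|_{L^\infty}\le Ce^{-\mu't}\|\varphi\|_{L^p},\qquad t\ge2,
\end{equation}
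with $C$ independent of $\varphi$.

If $p>2$, take $0<\gamma<\sigma(1-2/p)$ and let $\varphi=U$ be given by Lemma \ref{ode} with $\iota=0$. Then $v=e^{tz(\nu^2-\sigma^2)}U$, so $\mu'\le\mu(\gamma)$ by (\ref{eig}). Letting $\gamma\uparrow\sigma(1-2/p)$ gives $\mu'\le\mu_p$, a contradiction.

If $p=2$, take $\varphi\in C_c^\infty$, so that $v=e^{tz\Delta}\varphi$. Then (\ref{toofast}) bounds $e^{tz\Delta}$ from $L^2$ to $L^\infty$. Composing with the adjoint, we get $\|e^{2\alpha t\Delta}\|_{L^1\to L^\infty}\le Ce^{-2\mu't}$. Hence $\|e^{\alpha t\Delta}\varphi\|_{L^2}\le Ce^{-\mu't}\|\varphi\|_{L^1}$ for all $\varphi\in C_c^\infty$. By the spectral theorem, the spectrum of $-\Delta$ lies in $[\mu'/\alpha,\infty)$. But its bottom is $\sigma^2=\mu_2/\alpha$, a contradiction. \qed

\section{Appendix}
We construct the radial profiles used in Section 5.3.
\begin{lemma}\label{ode}
Let $\nu\in\mathbb C$ with $0<\gamma=\operatorname{Re}\nu<\sigma$, and let $\iota\in\{0,1\}$. For all small $\varepsilon>0$ there is a smooth radial function $U:\HH^n\to\mathbb C$ such that $U(0)=\varepsilon$,
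$$U''+2\sigma\coth r\,U'+\frac{2\iota\bar U}{1-|U|^2}(U')^2=(\nu^2-\sigma^2)U,$$
and $|U|+|U'|\le C\varepsilon e^{-(\sigma-\gamma)r}$, with $C$ independent of $\varepsilon$.
\end{lemma}
\begin{proof}
Denote the nonlinear term by $\mathcal N$. On $[0,1]$, consider the Volterra system
$$U(r)=\varepsilon+\int_0^rU'\,ds,\qquad U'(r)=\int_0^r\Big(\frac{\sinh s}{\sinh r}\Big)^{2\sigma}\big((\nu^2-\sigma^2)U-\mathcal N\big)ds.$$
Its kernels are bounded by $1$. For small $\varepsilon$, Picard iteration gives a solution with $|U|+|U'|\le C\varepsilon$. The quotient $U'(r)/r$ has a limit at $r=0$, so $U$ is a $C^2$ function on the unit ball. It is smooth by elliptic regularity.

For $r\ge1$ put $\Phi=e^{(\sigma-\gamma)r}(U,U')$. As long as $|\Phi|\le\frac12$,
$$\Phi'=\mathsf M\Phi+O\big(e^{-2r}|\Phi|+e^{-2(\sigma-\gamma)r}|\Phi|^3\big),$$
where $\mathsf M$ is a constant matrix with eigenvalues $-\gamma\pm\nu$. These are distinct and have nonpositive real parts, so $e^{r\mathsf M}$ is bounded for $r\ge0$. The coefficients in the error term are integrable. By Duhamel's formula and Gronwall's inequality, $|\Phi|\le C\varepsilon$ as long as $|\Phi|\le\frac12$. For small $\varepsilon$, the solution therefore exists for all $r$ and obeys this bound.
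\end{proof}

\end{document}
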